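\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\PC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathfrak B}
\newcommand{\hh}{\mathfrak h}
\newcommand{\one}{\hat 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Shellability and root data]{Shellability of posets of layers of arrangements defined by arbitrary root data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all root systems, and all lattices between the root and the weight lattice, whose toric or elliptic arrangement has a shellable poset of layers, and we compute the homotopy type in these cases. Among irreducible root systems, exceptional types included, the only failure is type $D_{2k}$ with the weight lattice. Our method reduces the problem to coset posets of finite abelian groups, by means of bases that change along chains.
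\end{abstract}

\maketitle

\section{Introduction}

A root system $\Phi$, together with a lattice $L$ between its root lattice $Q$ and its weight lattice $P$, defines an arrangement of hypersurfaces in a torus and another one in a product of elliptic curves. The connected components of the intersections of these hypersurfaces are called \emph{layers}. They form a poset $\PC$, which takes the place of the lattice of flats of a linear arrangement. Unlike that lattice, $\PC$ depends on $L$, that is, on the isogeny type of the corresponding semisimple group.

Delucchi, Girard and Paolini \cite{DGP} proved that $\PC$ is EL-shellable in the four infinite families. Their proof uses Bibby's labeled partitions \cite{Bibby}, which describe one lattice in each type: $Q$ in type $A$, and $\Z^n$ in types $B_n$, $C_n$, $D_n$. Paolini \cite{Pao} extended the labeling to the generalized Dowling posets of Bibby and Gadish. For general arrangements, D'Al\`i and Delucchi \cite{DD} showed that $\PC$ is Cohen--Macaulay outside a finite set of characteristics, while Pagaria and Paolini \cite{PP} found toric arrangements for which it is not shellable. To our knowledge, shellability has remained open for the exceptional types and for the other lattices.

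\medskip

Here we settle the question for every pair $(\Phi,L)$. Let $\Phi_1,\dots,\Phi_m$ be the irreducible components of $\Phi$, with root lattices $Q_i$, and let $\hh_i$ be the rational span of the coroots of $\Phi_i$. A star denotes the dual lattice. The group
\[ Z_i := Q_i^*/(L^*\cap \hh_i) \]
is the center of the $i$-th simple factor of the semisimple group with character lattice $L$. If $\Phi$ is irreducible, it is isomorphic to $L/Q$.

\begin{theorem*}
Let $\PC$ be the poset of layers of the toric or elliptic arrangement defined by a root system $\Phi$ of rank $d$ and a lattice $Q\subseteq L\subseteq P$.
\begin{enumerate}[(1)]
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\PC$ is shellable;
\item $\PC$ is Cohen--Macaulay over $\Z$;
\item every $Z_i$ is cyclic, and $L^*$ is generated by the sublattices $L^*\cap(\hh_i+\hh_j)$, where $1\le i\le j\le m$.
\end{enumerate}
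In particular, for irreducible $\Phi$ the poset $\PC$ is shellable except when $\Phi$ has type $D_{2k}$, $k\ge2$, and $L=P$.
\item If $\Phi$ is irreducible and $L/Q$ is cyclic of order divisible by at most two primes, then $\PC$ is CL-shellable. This includes all exceptional types with all lattices. In type $A_{2309}$ with $L=P$, the poset is shellable but not CL-shellable, hence not EL-shellable.
\item $\PC$ is EL-shellable in types $A$, $B$, $C$, $D$ whenever $L/Q$ is cyclic of prime power order (or trivial), and in types $G_2$, $F_4$, $E_6$ when $L=Q$.
\end{enumerate}
Under the conditions of (1), the order complex of $\PC\setminus\{\hat0\}$ is homotopy equivalent to a wedge of $(d-1)$-spheres, whose number is given by Theorem \ref{thm_count}.
\end{theorem*}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{c|c|r|r}
Type & Lattice & Toric & Elliptic\\\hline\hline
$G_2$ & $Q=P$ & $7$ & $25$\\\hline
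$F_4$ & $Q=P$ & $569$ & $2\,789$\\\hline
$E_6$ & $Q$ & $3\,475$ & $11\,065$\\
 & $P$ & $27\,475$ & $191\,545$\\\hline
$E_7$ & $Q$ & $483\,560$ & $1\,809\,500$\\
 & $P$ & $1\,339\,415$ & $9\,111\,515$\\\hline
$E_8$ & $Q=P$ & $370\,690\,509$ & $1\,863\,908\,529$
\end{tabular}
\end{center}
\medskip
\caption{The number of spheres in the exceptional types.}
\label{table}
\end{table}

Part (1) is a complete classification, and part (3) contains the toric and elliptic cases of \cite{DGP}. Two finer questions remain open. We do not know whether ``CL'' can be improved to ``EL'' for $E_7$, $E_8$ and the weight lattice of $E_6$. We also do not classify the CL- or EL-shellable posets of type $A$ beyond (2) and (3).

The idea of listing first the atoms that come from a basis is due to Wachs and Walker \cite{WW} and Ziegler \cite{Zie}, in their work on geometric semilattices. In our setting the hypersurfaces of a basis can have disconnected intersections, and the main task is to control them.

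Section \ref{sec_pre} fixes notation and describes the poset cut out by a basis. Section \ref{sec_she} gives shellability criteria for general arrangements. In Section \ref{sec_res} we apply them to root systems and prove the negative statements. The spheres are counted in Section \ref{sec_sph}.

\section{Preliminaries}\label{sec_pre}

\subsection{Arrangements and their posets of layers}

Let $G=\mathfrak g/\Z^a$, where $\mathfrak g$ is a finite-dimensional real vector space and $\Z^a$ is a discrete subgroup with $a\geq1$. The toric case $G=\mathbb C^*$ has $a=1$ and the elliptic case has $a=2$. Our proofs work for every $a\ge1$.

Let $L$ be a lattice of rank $d\ge 1$ and put $T=\Hom(L,G)$. Nonzero vectors $\alpha_1,\dots,\alpha_l\in L$ spanning $L_\Q=L\otimes\Q$, and elements $g_1,\dots,g_l\in G$, define an arrangement $\A$ of hypersurfaces
\[ H_i=\{\varphi\in T\mid \varphi(\alpha_i)=g_i\}. \]
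It is \emph{central} if all $g_i$ are zero. The arrangement defined by $(\Phi,L)$ is the central one whose vectors are the positive roots. Root systems are reduced and crystallographic, and we refer to \cite{Bou} for their basic properties.

The layers, ordered by reverse inclusion, form the poset $\PC$, with minimum $T$. We write $\overline\PC=\PC\setminus\{T\}$ and $\widehat\PC=\PC\cup\{\one\}$, where $\one$ is a new top element. For a layer $X$ put
\[ E(X)=\{i\mid X\subseteq H_i\},\qquad V_X=\sum_{i\in E(X)}\Q\alpha_i,\qquad L_X=L\cap V_X. \]
We use the following standard facts.
\begin{enumerate}[(F1)]
\item $X$ is a coset of $\Hom(L/L_X,G)$. The poset $\PC$ is ranked by $\rk X=\dim V_X$, and its maximal elements are points, of rank $d$.
\item The layers covering $X$ are the components of the sets $X\cap H_i$ with $\alpha_i\notin V_X$. Such a set is nonempty, and it is connected if $\alpha_i$ is primitive in $L/L_X$. Two layers $Y,Y'$ covering $X$ intersect whenever $V_Y\neq V_{Y'}$.
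\item An interval $[X,Y]$ is the lattice of flats of the vectors $(\alpha_i)_{i\in E(Y)}$ modulo $V_X$. For $X'\in[X,Y]$ we have $E(X')=\{i\in E(Y)\mid \alpha_i\in V_{X'}\}$.
\item If $\A$ is central, the hypersurfaces of a set $S$ of vectors intersect in $[L\cap\Q S:\Z S]^a$ connected components.
\end{enumerate}

\begin{remark}\label{rem_nerve}
Consider the pairs $(S,X)$ where $\emptyset\ne S\subseteq[l]$ and $X$ is a component of $\bigcap_{i\in S}H_i$. They are the cells of a regular cell complex $\mathcal N$, in which $(S,X)$ is a simplex of dimension $|S|-1$. The map $(S,X)\mapsto X$ preserves the order, and the preimage of $\overline\PC_{\le X}$ has the maximum $(E(X),X)$. By Quillen's fiber lemma \cite[Proposition 1.6]{Qui}, $\mathcal N$ is homotopy equivalent to the order complex $\Delta(\overline\PC)$.
\end{remark}

\subsection{The poset cut out by a basis}

\begin{definition}
A \emph{basis at} a layer $X$ is a set $B\subseteq[l]$ such that $(\alpha_b)_{b\in B}$ is a basis of $L_\Q/V_X$. An edge $X\lessdot Y$ is \emph{basic} if $Y\subseteq H_b$ for some $b\in B$. This $b$ is unique, and we call it the \emph{direction} of the edge and of $Y$. We write $K(X,B)$ for the poset of all components of the sets $X\cap\bigcap_{b\in S}H_b$ with $S\subseteq B$.
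\end{definition}

Let $(\eta_b)_{b\in B}$ be the basis of $V_X^\perp\subseteq L^*_\Q$ dual to $(\alpha_b)_{b\in B}$. Let $U_b$ be the finite cyclic subgroup of $L^*_\Q/L^*$ generated by $\eta_b$, and put
\[ \Gamma=\Gamma(X,B)=\sum_{b\in B}U_b,\qquad \Gamma_S=\sum_{b\in B\setminus S}U_b\quad(S\subseteq B). \]
Then $\Gamma=(\bigoplus_b\Z\eta_b)/(L^*\cap V_X^\perp)$ is dual, hence isomorphic, to $L/(L_X+\sum_{b}\Z\alpha_b)$. If $X\lessdot Y$ has direction $b$, then $B\setminus b$ is a basis at $Y$, and its elements keep their vectors $\eta_{b'}$ and their groups $U_{b'}$.

\begin{lemma}\label{lem_coset}
$K(X,B)$ is isomorphic to the poset of pairs $(S,\,x+\Gamma_S^a)$ with $S\subseteq B$ and $x\in\Gamma^a$, ordered by inclusion of the sets and reverse inclusion of the cosets.
\end{lemma}

\begin{proof}
After a translation, $X$ and all $H_b$ with $b\in B$ contain $0$. The universal cover of $X$ consists of the vectors $\sum_b\eta_b\otimes x_b$ with $x_b\in\mathfrak g$, and the deck group is $(L^*\cap V_X^\perp)\otimes\Z^a$. The preimage of $X\cap\bigcap_{b\in S}H_b$ is given by $x_b\in\Z^a$ for $b\in S$. Its components are indexed by $(\Z^a)^S$, and their orbits under the deck group by $\Gamma^a/\Gamma_S^a$. Inclusions correspond to forgetting coordinates.
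\end{proof}

\section{Shellability of posets of layers}\label{sec_she}

\subsection{Shellings}

A total order of the facets of a pure simplicial complex is a \emph{shelling} if every facet $c$ has a subset, its \emph{restriction}, such that a face of $c$ lies in no earlier facet exactly when it contains the restriction \cite[Section 2]{BW96}. A shellable complex is homotopy equivalent to a wedge of spheres of top dimension. It is also \emph{Cohen--Macaulay over $\Z$}: the reduced integral homology of every link vanishes below its top dimension. We apply these terms to $\PC$ when they hold for $\Delta(\overline\PC)$.

An \emph{EL-labeling} of a bounded poset is a labeling of its edges by a totally ordered set such that every interval has exactly one strictly increasing maximal chain, and this chain lexicographically precedes the others. For example, if the atoms of a geometric lattice are totally ordered, one may label $x\lessdot y$ by the first atom below $y$ and not below $x$ \cite{Bj}.

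A bounded ranked poset is \emph{CL-shellable} if and only if it has a \emph{recursive atom ordering} \cite[Theorem 3.2]{BW83}. In length at most $2$, every ordering of the atoms is recursive. In general, an ordering $y_1,y_2,\dots$ is recursive if:
\begin{enumerate}[(R1)]
\item each $[y_j,\one]$ has a recursive atom ordering that begins with the atoms covering some $y_i$ with $i<j$;
\item if $i<j$ and $y_i,y_j<y$, then some $z\le y$ covers both $y_j$ and an earlier atom.
\end{enumerate}
We call $\PC$ EL- or CL-shellable if $\widehat\PC$ is. EL-shellability implies CL-shellability, which implies shellability.

\subsection{Exchange families}

\begin{definition}
An \emph{exchange family} is a set $\BB$ of pairs $(X,B)$, with $B$ a basis at $X$, which contains a pair $(T,B)$ and has the following property: if $(X,B)\in\BB$ and $X\lessdot Y$, then $(Y,B\setminus b_0)\in\BB$ for some $b_0\in B$.
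\end{definition}

We fix one such $b_0$ for each triple $(X,B,Y)$ and say that it is \emph{dropped}. Along a basic edge the dropped index must be the direction.

We follow a saturated chain upwards from $T$, carrying a basis and an injective \emph{weight} function $w\colon[l]\to\Z$. We start with a fixed pair $(T,B)\in\BB$ and with $w(i)=i$. A basic edge of direction $b$ gets the label $(0,b)$ and changes no weight. A non-basic edge $X\lessdot Y$ gets the label $(1,j)$, where
\[ j=\min\{w(i)\mid i\in E(Y)\setminus E(X)\}, \]
and it resets the weight of the dropped index to $-\rk Y$. Labels are ordered lexicographically. The next lemma uses only the following property of this rule.
\begin{itemize}
\item[$(*)$] A weight can change only when its index is dropped along a non-basic edge. If $b_0$ is dropped along a non-basic edge $X\lessdot Y$ with label $(1,j)$, then $\alpha_{b_0}\in V_Y$, or $w(b_0)<j$ afterwards.
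\end{itemize}

\begin{lemma}\label{lem_interval}
Assume $(*)$. Let $X\le Y$, where $X$ carries $(B,w)$. Put $S=B\cap E(Y)$, and let $X'$ be the component of $X\cap\bigcap_{b\in S}H_b$ containing $Y$.
\begin{enumerate}[(i)]
\item A maximal chain of $[X,Y]$ begins with at most $|S|$ basic edges, with equality exactly when it passes through $X'$.
\item On chains through $X'$, all edges above $X'$ are non-basic, and their labels form an EL-labeling of $[X',Y]$.
\item If a maximal chain consists of basic edges followed by non-basic edges with increasing labels, then it passes through $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The basic edges of a chain have distinct directions in $S$, and $[X,X']$ is the Boolean lattice on $S$. This gives (i). From $X'$ on, the basis is disjoint from $E(Y)$. So no edge is basic, the weights on $E(Y)$ stay fixed, and we have the usual labeling of the geometric lattice $[X',Y]$. This gives (ii).

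Suppose that a chain as in (iii) misses $X'$. Then some $b\in S$ is dropped along a non-basic edge, with upper end $Y'$ and label $(1,j)$. As the edge is non-basic, $b\notin E(Y')$. Hence $\alpha_b\notin V_{Y'}$ by (F3), and $w(b)<j$ by $(*)$. The later edge along which $b$ enters $E(\cdot)$ has label at most $(1,w(b))$, a contradiction.
\end{proof}

\begin{theorem}\label{thm_shell}
Let $\BB$ be an exchange family such that $\Delta(K(X,B)\setminus\{X\})$ is shellable for all $(X,B)\in\BB$. Then $\PC$ is shellable.
\end{theorem}

\begin{proof}
Let $c$ be a maximal chain of $\PC$. Let $X_c$ be the upper end of its last non-basic edge, or $T$ if there is none, and let $B_c$ be the basis carried there. Split $c$ at $X_c$ into a lower part $c'$ and a maximal chain $c''$ of $K(X_c,B_c)$. The \emph{coarse word} of $c$ is its word of labels with every $(0,b)$ replaced by $(0,0)$. Order the maximal chains by the following criteria, in turn:
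\begin{enumerate}[1.]
\item the coarse word, lexicographically;
\item the word of $c'$, lexicographically;
\item an arbitrary fixed order of the chains $c'$;
\item the position of $c''$ in a fixed shelling for $K(X_c,B_c)$.
\end{enumerate}

Let $\sigma=(T=Y_0<Y_1<\dots<Y_k)$. To find the first maximal chain containing $\sigma$, apply Lemma \ref{lem_interval}(i) and (ii) to $[Y_0,Y_1]$, $[Y_1,Y_2]$, and so on. The coarse word is least exactly when two conditions hold: in each of these intervals the chain passes through the element $X'$ and is increasing from there on, and above $Y_k$ all edges are basic. Within an interval only the order of the basic edges is free, and it does not affect the data carried by the next $Y_i$.

All these chains have the same $X_c$, namely the top of the last interval in which they have a non-basic edge (or $T$). Criterion 2 forces $c'$ to be increasing in every interval, and this determines $c'$. Criterion 4 then selects the first chain of $K(X_c,B_c)$ containing the rest of $\sigma$.

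Together with Lemma \ref{lem_interval}(iii), this shows that a maximal chain $c\supseteq\sigma$ is the first one containing $\sigma$ if and only if $\sigma$ contains $X_c$, the interior elements of $c'$ at which the labels fail to increase, and the restriction of $c''$. These elements, with $T$ omitted, form the restriction of $c$.
\end{proof}

The following proposition will supply the hypothesis of Theorem \ref{thm_shell}.

\begin{proposition}\label{prop_coset}
Let $C=C_1+\dots+C_m$ be a sum of finite cyclic subgroups of $L^*_\Q/L^*$. Suppose that the kernel of $\bigoplus_iC_i\to C$ is generated by elements with at most two nonzero coordinates. If each $U_b$ lies in some $C_i$, then $\Delta(K(X,B)\setminus\{X\})$ is shellable.
\end{proposition}

\begin{proof}
We proceed in three steps.

\emph{1. Digits.} Let $\mathcal P$ be the set of nontrivial subgroups of prime power order of the groups $C_i$, and let $p_N$ be the prime of $N\in\mathcal P$. Starting from the smallest groups, choose generators $z_N$ with $p_Nz_N=z_{p_NN}$, where $z_0=0$. The abelian group $F$ with generators $e_N$ and relations $p_Ne_N=e_{p_NN}$, where $e_0=0$, has order $\prod_Np_N$.

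The rule $z_N\mapsto e_N$ defines homomorphisms $C_i\to F$, which agree on the intersections $C_i\cap C_j$. By hypothesis they induce a surjection $C\to F$, so $|C|\geq\prod_Np_N$.

Let $I\subseteq\mathcal P$ be closed under taking nontrivial subgroups. By carrying, every element of $C_I=\sum_{N\in I}N$ can be written as $\sum_{N\in I}x_Nz_N$ with \emph{digits} $0\le x_N<p_N$. Taking $I=\mathcal P$ and counting, we see that the digits are unique. Hence $|C_I|=\prod_{N\in I}p_N$. Counting again, two elements of $C$ are congruent modulo $C_I$ exactly when their digits outside $I$ agree.

\emph{2. Maximal elements.} Put $R_N=\{b\in B\mid N\subseteq U_b\}$. Then $\Gamma_S=C_I$ for $I=\{N\mid R_N\not\subseteq S\}$. An element $x\in\Gamma^a$ has a digit vector $x_N\in\{0,\dots,p_N-1\}^a$ for each $N$ with $R_N\ne\emptyset$. The coset $x+\Gamma_S^a$ records exactly the $x_N$ with $R_N\subseteq S$.

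List $\Gamma^a$ by increasing number of nonzero $x_N$, and put $R(x)=\bigcup_{x_N\ne0}R_N$. Then $x$ is the first element of $x+\Gamma_S^a$ if and only if $S\supseteq R(x)$. Indeed, if $S\supseteq R(x)$, all other elements of the coset have more nonzero digit vectors. If not, some nonzero $x_N$ can be replaced by $0$ within the coset.

\emph{3. Maximal chains.} By Lemma \ref{lem_coset}, a maximal chain of $K(X,B)\setminus\{X\}$ is given by $x\in\Gamma^a$ and an ordering $b_1,\dots,b_k$ of $B$. Its elements correspond to the sets $S_i=B\setminus\{b_1,\dots,b_i\}$ for $0\le i<k$. Order the chains first by $x$, and then lexicographically with respect to a total order of $B$ that begins with $R(x)$.

A subchain $\sigma$ lies in no earlier chain with the same $x$ exactly when it contains $S_i$ for each descent $b_i>b_{i+1}$. Assume this, and let $S_j$ be the top of $\sigma$, with $j=k$ if $\sigma$ is empty. Then $b_1<\dots<b_j$. By Step 2, $\sigma$ lies in no chain with an earlier $x$ exactly when $S_j\supseteq R(x)$, that is, when $j=0$ or $b_1\notin R(x)$. So the restriction consists of the descents, together with $S_0$ if $b_1\in R(x)$.
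\end{proof}

\subsection{Recursive atom orderings}

Two distinct indices $s,t\in B$ form a \emph{leaf pair} $(s,t)$ if $U_s\cap\sum_{b\neq s}U_b\subseteq U_t$.

\begin{lemma}\label{lem_leaf}
If $|B|\ge2$ and $\Gamma(X,B)$ is cyclic of order $p^iq^j$, with $p,q$ distinct primes, then $B$ has a leaf pair.
\end{lemma}

\begin{proof}
Choose $s$ so that the $p$-part of $U_s$ is smallest. Among the other indices, choose $t$ so that the $q$-part of $U_t$ is largest. The inclusion then holds for both primary parts.
\end{proof}

\begin{theorem}\label{thm_CL}
Let $\BB$ be an exchange family in which every basis with at least two elements has a leaf pair. Then $\PC$ is CL-shellable.
\end{theorem}

\begin{proof}
Let $(X,B)\in\BB$ and let $\UU$ be a set of atoms of $[X,\one]$. Call $\UU$ \emph{full} if every $b\in B$ is the direction of one of its elements. Call it \emph{conical} if, for some leaf pair $(s,t)$, all its elements have a direction in $B\setminus t$ and exactly one has direction $s$. We prove by induction on $|B|$ that if $\UU$ is empty, full or conical, then $[X,\one]$ has a recursive atom ordering that begins with $\UU$. This is clear for $|B|\le1$.

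Let $|B|\geq2$ and fix a leaf pair $(s,t)$, the given one if $\UU$ is conical. Choose a set $\UU_1$, conical for this pair, in which every direction of $B\setminus t$ occurs. Choose also an atom $Y_t$ of direction $t$. We can arrange that $\UU\subseteq\UU_1$ if $\UU$ is empty or conical, and that $\UU_1\cup\{Y_t\}\subseteq\UU$ if $\UU$ is full. List first the element $Y_s\in\UU_1$ of direction $s$, then the rest of $\UU_1$, then $Y_t$, then the other atoms. Within each group, put the elements of $\UU$ first. This ordering begins with $\UU$.

For an atom $Y$, let $\UU(Y)$ be the set of components of the intersections of $Y$ with earlier atoms. There are three cases.
\begin{itemize}
\item If $Y=Y_s$, then $\UU(Y)$ is empty.
\item Let $Y\in\UU_1$ have direction $b\neq s$. Then $(s,t)$ is a leaf pair of $(Y,B\setminus b)$, and all elements of $\UU(Y)$ have a direction in $B\setminus\{b,t\}$. Those of direction $s$ are the components of $Y\cap Y_s$, which is nonempty by (F2). The modular law and the inclusion $U_t\subseteq\Gamma_{\{b,s\}}$ give
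\[ \Gamma_{\{b\}}\cap\Gamma_{\{s\}}=(U_s\cap\Gamma_{\{s\}})+\Gamma_{\{b,s\}}=\Gamma_{\{b,s\}}. \]
By Lemma \ref{lem_coset}, $Y\cap Y_s$ is connected. So $\UU(Y)$ is conical.
\item Let $Y\notin\UU_1$ and let $b_0$ be the dropped index, so that $b_0=t$ if $Y=Y_t$. Each $b\in B\setminus b_0$ is the direction of an earlier atom, and this atom meets $Y$ by (F2). So $\UU(Y)$ is full for $(Y,B\setminus b_0)$.
\end{itemize}
Now (R1) follows by induction. For $y\ne\one$, (R2) holds because $[X,y]$ is a geometric lattice. For $y=\one$ it holds because $\UU(Y)\neq\emptyset$ whenever $Y\neq Y_s$.
\end{proof}

\subsection{EL-labelings}

For an EL-labeling we need bases that do not depend on the chain.

\begin{theorem}\label{thm_EL}
Suppose that every layer $X$ is given a basis $B(X)$ such that:
\begin{enumerate}[(i)]
\item for every edge $X\lessdot Y$ we have $B(Y)=B(X)\setminus b_0$, where $\alpha_{b_0}\in V_Y$ or $b_0<\min(E(Y)\setminus E(X))$;
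\item $\Gamma(X,B(X))$ is cyclic of prime power order, or trivial.
\end{enumerate}
Then $\PC$ is EL-shellable.
\end{theorem}

\begin{proof}
Order $B(X)$ lexicographically by the keys $\kappa(b)=(|U_b|,b)$. Keys do not change along basic edges. For each layer of rank $d-1$, mark one basic edge leaving it. Call a basic edge $X\lessdot Y$ \emph{low} if it is marked or if its direction is not the last element of $B(X)$. Call it \emph{high} otherwise. Define
\[ \lambda(X\lessdot Y)=\begin{cases}
(0,\kappa(b)) & \text{for a low edge of direction $b$};\\
(1) & \text{if $Y=\one$};\\
(2,\kappa(b)) & \text{for a high edge of direction $b$};\\
(3,\min(E(Y)\setminus E(X))) & \text{for a non-basic edge},
\end{cases} \]
and order the labels lexicographically.

\emph{1. Intervals $[X,Y]$ with $Y\ne\one$.} By (i), property $(*)$ holds for the fixed weights $w(i)=i$. By Lemma \ref{lem_interval}, an increasing chain passes through $X'$ and is determined above $X'$. Chains of $[X,X']$ correspond to orderings of $S$. The ordering by keys is increasing, since all its edges but the last are low.

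Any other ordering has consecutive directions $b,b'$ with $\kappa(b)>\kappa(b')$. Their labels increase only if the first edge is low and the second is high. But the first edge is not marked. If it is low, an index with key larger than $\kappa(b)$ stays in the basis, and the second edge is low too.

So $[X,Y]$ has exactly one increasing chain. Each of its edges has a smaller label than all other edges of the interval with the same lower end, so it is lexicographically first.

\emph{2. Intervals $[X,\one]$.} An increasing chain consists of low edges followed by the edge to $\one$, so it uses the directions of $B(X)$ in order. Suppose that $|B(X)|\geq2$. Let $b$ be the first element of $B(X)$ and $b'$ another one. By (ii) we have $U_b\subseteq U_{b'}$, so $\eta_b-k\eta_{b'}\in L^*\cap V_X^\perp$ for some integer $k$. This form takes the value $1$ on $\alpha_b$. Thus $\alpha_b$ is primitive in $L/L_X$, and exactly one edge of direction $b$ leaves $X$. If $|B(X)|=1$, the marked edge is the only low edge leaving $X$.

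In both cases a single edge leaving $X$ has the least label, and an increasing chain must use it. Following these edges gives the unique increasing chain, and it is lexicographically first.
\end{proof}

\section{Shellability of arrangements defined by root systems}\label{sec_res}

\subsection{An exchange family of bases of roots}

If $V$ is spanned by roots, then $Q\cap V$ is generated by roots, because $\Phi\cap V$ is conjugate to a standard parabolic subsystem. So, for a basis $B$ at $X$, the full-rank lattice
\[ M(X,B)=(Q\cap V_X)+\sum_{b\in B}\Z\alpha_b \]
is generated by roots. It splits as $\bigoplus_iM_i$ with $M_i\subseteq Q_i$. Note that $\Gamma(X,B)$ is isomorphic to a quotient of $L/M(X,B)$.

\begin{lemma}\label{lem_BdS}
Let $\Phi$ be irreducible and let $M\subseteq Q$ be a full-rank sublattice generated by roots. Then $[Q:M]$ is as follows.
\begin{center}
\begin{tabular}{ll}
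Type $A$: & $1$.\\
Types $B$, $C$, $D$: & $2^k$ with $k\ge0$.\\
Types $G_2$, $E_6$: & $1$, $2$ or $3$.\\
Types $F_4$, $E_7$: & $2^k$ or $3$.\\
Type $E_8$: & $2^k$, $3$, $5$, $6$ or $9$.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The closed subsystem $\Phi\cap M$ is reached from $\Phi$ by repeatedly replacing an irreducible component with a maximal closed subsystem of the same rank. These were classified by Borel and de Siebenthal \cite{BdS}. There are none in type $A$. In types $B$, $C$, $D$ they have index $2$ and classical components. The others are:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
Index & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\\hline
$2$ & $A_1^2$ & $B_4,\ C_3A_1$ & $A_5A_1$ & $A_7,\ D_6A_1$ & $D_8,\ E_7A_1$\\
$3$ & $A_2$ & $A_2^2$ & $A_2^3$ & $A_5A_2$ & $A_8,\ E_6A_2$\\
$5$ & & & & & $A_4^2$
\end{tabular}
\end{center}
Multiplying the indices gives the claim.
\end{proof}

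\begin{definition}
The pair $(X,B)$ is \emph{admissible} if, for every $i$, the group $Q_i/M_i$ is cyclic of order prime to $[P_i:Q_i]$. Here $P_i$ is the weight lattice of $\Phi_i$.
\end{definition}

\begin{proposition}\label{prop_exchange}
The admissible pairs form an exchange family.
\end{proposition}

\begin{proof}
The simple roots give an admissible basis at $T$. Let $(X,B)$ be admissible and let $X\lessdot Y$. Only one irreducible component is affected, so we may assume that $\Phi$ is irreducible. Write $Q\cap V_Y=(Q\cap V_X)+\Z u$, and $u\equiv\sum_{b\in B}x_b\alpha_b$ modulo $V_X$ with $x_b\in\Q$. If $x_b\neq0$, then $B\setminus b$ is a basis at $Y$. Put $M=M(X,B)$ and $M^b=M(Y,B\setminus b)$.

For a prime $p$, call $b$ a \emph{$p$-pivot} if $x_b$ has the least $p$-adic valuation. This valuation is at most $0$, because $u$ is primitive in $Q/(Q\cap V_X)$. Solving for $\alpha_b$ shows that $M\otimes\Z_{(p)}\subseteq M^b\otimes\Z_{(p)}$. So for a $p$-pivot $b$, the $p$-part of $Q/M^b$ is a quotient of the $p$-part of $Q/M$.

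By Lemma \ref{lem_BdS}, we get an admissible pair by dropping a $3$-pivot in type $E_6$, and a $2$-pivot in all other types except $E_8$. In type $E_8$ a $2$-pivot $b$ works unless $Q/M^b\cong(\Z/3)^2$. In that case let $b'$ be a $3$-pivot. We have $M^{b'}\subseteq M^b+\Z\alpha_b$, and the latter lattice has index divisible by $3$. By Lemma \ref{lem_BdS}, the group $Q/M^{b'}$ has order $3$, $6$ or $9$. Its $3$-part is cyclic, so it is cyclic.
\end{proof}

\subsection{The shellable cases}

\begin{theorem}\label{thm_positive}
If condition (c) of the Main Theorem holds, then $\PC$ is shellable. If moreover $\Phi$ is irreducible and $|L/Q|$ has at most two prime divisors, then $\PC$ is CL-shellable.
\end{theorem}

\begin{proof}
Let $(X,B)$ be admissible, and let $C_i=M_i^*/(L^*\cap\hh_i)$, a subgroup of $L^*_\Q/L^*$. It contains the cyclic group $Z_i$, whose order divides $[P_i:Q_i]$. The quotient $C_i/Z_i=M_i^*/Q_i^*$ is cyclic of coprime order. Hence $C_i$ is cyclic.

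The kernel of $\bigoplus_iC_i\to\sum_iC_i$ is $L^*/\bigoplus_i(L^*\cap\hh_i)$. By (c), it is generated by elements with at most two nonzero coordinates. If $\alpha_b\in\Phi_i$, then $\eta_b\in M_i^*$, and so $U_b\subseteq C_i$. The first claim now follows from Propositions \ref{prop_coset} and \ref{prop_exchange} and Theorem \ref{thm_shell}.

For the second claim, $\Gamma(X,B)$ lies in the cyclic group $C_1$, of order $[L:Q][Q:M]$. In type $A$ this order is $[L:Q]$. In the other types it has at most two prime divisors by Lemma \ref{lem_BdS}. Apply Lemma \ref{lem_leaf} and Theorem \ref{thm_CL}.
\end{proof}

\begin{remark}
The proof uses only that the vectors $\alpha_i$ are roots and include the simple roots. So Theorem \ref{thm_positive} also holds for all subarrangements containing the simple roots, and for arbitrary $g_i$, with repeated roots allowed.
\end{remark}

\begin{theorem}\label{thm_rootEL}
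$\PC$ is EL-shellable in the cases listed in part (3) of the Main Theorem.
\end{theorem}

\begin{proof}
We check the hypotheses of Theorem \ref{thm_EL}. For an edge $X\lessdot Y$ put $j=\min(E(Y)\setminus E(X))$. Condition (i) holds as soon as the dropped index satisfies $b_0\le j$, since $\alpha_j\in V_Y$.

\emph{1. Types $A$, $G_2$, $F_4$, $E_6$.} Number the positive roots with the short ones first, and put
\[ B(X)=\{i\mid \alpha_i\notin V_X+\Q\alpha_1+\dots+\Q\alpha_{i-1}\}. \]
Then $B(Y)\subseteq B(X)$, and the two sets agree beyond $j$. This gives (i). Except in type $F_4$, condition (ii) follows at once from Lemma \ref{lem_BdS}.

In type $F_4$ it remains to see that $Q/M$ is cyclic, where $M=M(X,B(X))$. The closed subsystems of full rank and non-prime index greater than $1$ are $A_3A_1$, with quotient $\Z/4$; the systems $D_4$ and $A_1^4$, consisting of long roots; and $B_2A_1^2$, where $A_1^2$ is long. Suppose that $Q/M$ is not cyclic. Then $B(X)$ has at least two elements, and they are short roots. So $\Phi\cap M=B_2A_1^2$, the roots of $B(X)$ span $B_2$, and $\Phi\cap V_X=A_1^2$. This is impossible, because half the sum of two orthogonal long roots of $F_4$ is a root.

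\emph{2. Types $B_n$, $C_n$, $D_n$.} Number the positive roots so that $\alpha_i=e_1-e_{i+1}$ for $i<n$, and $\alpha_n$ is $e_1$, $2e_1$ or $e_1+e_2$, respectively. These $n$ roots form a basis of $Q$. Put $\bar Q=Q/(Q\cap V_X)$, and let $B(X)$ be the set of all $i$ such that $\alpha_i$ is not in the span of $\alpha_1,\dots,\alpha_{i-1}$ in $\bar Q/2\bar Q$. Then $B(X)\subseteq[n]$, and $M(X,B(X))$ has odd index in $Q$. By Lemma \ref{lem_BdS} it equals $Q$, which gives (ii).

Let $u$ generate the image of $Q\cap V_Y$ in $\bar Q$. Then $B(Y)=B(X)\setminus b_0$, where $b_0$ is the least $i$ such that $u$ lies in the span of $\alpha_1,\dots,\alpha_i$ in $\bar Q/2\bar Q$. If $j>n$, or if $\alpha_j$ is an odd multiple of $u$ in $\bar Q$, then $b_0\le j$.

Suppose instead that $j\le n$ and that $\alpha_j$ is an even multiple of $u$. In a suitable basis of $\Q^n/V_X$, the image $\bar e_i$ of each $e_i$ is zero or, up to sign, a basis vector. So $\alpha_j$ has image $2\bar e_1\neq0$, and $u=\pm\bar e_1$. Each of $\alpha_1,\dots,\alpha_n$ has image $\bar e_1$ or an image with even coordinate sum. The first case does occur. In type $B$ it occurs for $\alpha_n$. In types $C$ and $D$, the relation $\bar e_1\in\bar Q$ forces some $\bar e_i$ to vanish, and it occurs for $e_1-e_i$. Thus $\alpha_{b_0}$ is the first root with image $\bar e_1$, and it lies in $V_Y$.
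\end{proof}

\subsection{Obstructions}

The homology class in the next proposition was suggested by Swartz's work on quotients of spheres by elementary abelian $2$-groups \cite{Sw}.

\begin{proposition}\label{prop_spin}
Let $\Phi$ have type $D_n$ with $n\ge4$ even, and let $L=P$. Then $H_{n-2}(\Delta(\overline\PC);\F_2)\neq0$. In particular, $\PC$ is not Cohen--Macaulay over $\Z$.
\end{proposition}

\begin{proof}
We exhibit a cocycle and a cycle with nonzero pairing in the complex $\mathcal N$ of Remark \ref{rem_nerve}. We identify indices with positive roots.

\emph{1. Roots modulo $2P$.} Since $P/Q\cong(\Z/2)^2$, the space $Q/2P$ has dimension $r=n-2$. No root lies in $2P$. The roots $u_j=e_j-e_n$ for $1\le j\le r+1$, together with $2e_n\in2P$, form a basis of $Q$. As $n$ is even, $\sum_ju_j\in2P$. So $u_1,\dots,u_r$ is a basis of $Q/2P$, and $u_{r+1}$ is its sum.

Define the \emph{level} of a root as the least $k$ such that its class lies in the span of $u_1,\dots,u_k$. Call a set of $r$ roots \emph{adapted} if it has one root of each level. An adapted set is a basis of $Q/2P$. A set of $r+1$ roots has either $0$ or $2$ adapted subsets.

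\emph{2. The cocycle.} Given a cell $(S,X)$, choose $x\in\Hom(P,\mathfrak g)$ over a point of $X$. For $\alpha\in S$, let $t_\alpha\in\F_2$ be the parity of the first coordinate of $x(\alpha)\in\Z^a$. A different choice of $x$ adds $\lambda(\alpha)$ to each $t_\alpha$, for some $\lambda\in P^*$, and $\lambda$ induces a linear form on $Q/2P$. For an adapted set $A\subseteq S$, let $\tau_A$ be the linear form on $Q/2P$ with $\tau_A(\alpha)=t_\alpha$ for $\alpha\in A$. When $|S|=r+1$, put
\[ \psi(S,X)=\sum_{A\subseteq S\text{ adapted}}\tau_A(u_r). \]
Changing $x$ adds $\lambda(u_r)$ to an even number of terms, so $\psi$ is a well-defined $r$-cochain. When $|S|=r+2$, compute $\psi$ on all faces of $(S,X)$ with the same $x$. Each adapted subset of $S$ is then counted twice, so $\psi$ is a cocycle.

\emph{3. The cycle.} Let $S=\{u_1,\dots,u_{r+1}\}$ and $S'\subsetneq S$. Since $S'$ is part of a basis of $Q$, the torsion of $P/\Z S'$ is a $2$-group. Since $S'$ is independent modulo $2P$, this torsion vanishes. By (F4) there is just one cell over each nonempty $S'$. So any two cells over $S$ have the same boundary, and their sum is a cycle.

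Take the cell given by $x=0$, on which $\psi$ vanishes. Take also a cell given by an $x$ with $x(u_1)=\dots=x(u_r)=0$ and $x(u_{r+1})=(1,0,\dots,0)$. The adapted subsets of $S$ are $S\setminus u_{r+1}$ and $S\setminus u_r$. On the second cell they contribute $0$ and $1$, respectively. So $\psi$ takes the value $1$ on the cycle.
\end{proof}

\begin{lemma}\label{lem_H1}
Let $\A$ be any central arrangement of rank $d\geq2$. If $H_1(\Delta(\overline\PC);\Z)=0$, then $L^*=\sum_i(L^*\cap\alpha_i^\perp)$.
\end{lemma}

\begin{proof}
The sum $\Lambda$ has finite index in $L^*$. The map $T'=\Lambda\otimes G\to T$ is a covering with group $D=(L^*/\Lambda)^a$. Let $\PC'$ be the poset of layers of the arrangement in $T'$ defined by the same vectors. For a layer $X\neq T$ we have $L^*\cap V_X^\perp\subseteq\Lambda$. So the preimage of $X$ consists of $|D|$ disjoint layers, each mapping isomorphically onto $X$. Hence $\Delta(\overline{\PC'})\to\Delta(\overline\PC)$ is a regular covering with group $D$. It is connected by (F2), since $d\geq2$. Thus $H_1(\Delta(\overline\PC);\Z)$ surjects onto $D$.
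\end{proof}

\begin{theorem}\label{thm_negative}
If $\PC$ is Cohen--Macaulay over $\Z$, then condition (c) of the Main Theorem holds.
\end{theorem}

\begin{proof}
Let $X$ be a layer containing $0$. Then $\PC_{\geq X}$ is the poset of layers of a central arrangement in $X$, with dual lattice $L^*\cap V_X^\perp$. It is Cohen--Macaulay, because $\Delta(\PC_{>X})$ is a link in $\Delta(\overline\PC)$.

The group $Z_i$ is a quotient of $Q_i^*/P_i^*$. If it is not cyclic, then $\Phi_i$ has type $D_{2k}$ and $L^*\cap\hh_i=P_i^*$. Taking $X$ with $V_X^\perp=\hh_i$, we contradict Proposition \ref{prop_spin}. So every $Z_i$ is cyclic.

Every nonzero class of $Q_i^*/P_i^*$ contains a (minuscule) fundamental coweight. So we can choose a fundamental coweight $\omega_i$ of $\Phi_i$ whose class generates $Z_i$. For $I\subseteq[m]$ put
\[ \Lambda(I)=L^*\cap\sum_{i\in I}\Q\omega_i. \]
The annihilator of $\{\omega_i\mid i\in I\}$ is spanned by simple roots, so it equals $V_X$ for a layer $X$ containing $0$. The arrangement in $X$ has rank $|I|$ and dual lattice $\Lambda(I)$, and the kernels of its vectors are the lattices $\Lambda(I\setminus i)$. For $|I|\geq3$, Lemma \ref{lem_H1} gives $\Lambda(I)=\sum_{i\in I}\Lambda(I\setminus i)$. Hence $\Lambda([m])$ is generated by the $\Lambda(I)$ with $|I|\le2$.

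Finally, $L^*\subseteq\bigoplus_iQ_i^*$ and $Q_i^*=\Z\omega_i+(L^*\cap\hh_i)$. Therefore $L^*=\Lambda([m])+\sum_i(L^*\cap\hh_i)$, which proves (c).
\end{proof}

\begin{remark}
The second half of (c) already fails for $\Phi=A_1^3$, with positive roots $2e_1,2e_2,2e_3$ and $L=\{x\in\Z^3\mid x_1+x_2+x_3\text{ even}\}$. In the toric case $\Delta(\overline\PC)$ is then a real projective plane.
\end{remark}

\begin{proposition}\label{prop_notCL}
In type $A_{2309}$ with $L=P$, the poset $\PC$ is not CL-shellable.
\end{proposition}

\begin{proof}
Here $T=\{x\in G^{2310}\mid\sum_i x_i=0\}$, and $2310=2\cdot3\cdot5\cdot7\cdot11$. Consider a partition of $[2310]$ with block sizes $n_1,\dots,n_k$. The locus where the coordinates are constant on blocks has $\gcd(n_1,\dots,n_k)^a$ components. Let $X$ be the layer given by four blocks of sizes
\[ 111=3\cdot37,\qquad 25,\qquad 7,\qquad 2167=11\cdot197. \]
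These sizes are pairwise coprime, so each coarsening with three blocks gives a connected locus. These six loci are the atoms of $[X,\one]$. Each size is odd and shares a prime with $2310$, so each coarsening with two blocks gives a disconnected locus. Thus any two atoms have a disconnected intersection.

If $\widehat\PC$ had a recursive atom ordering, so would $[X,\one]$. Let $Y_1,Y_2$ be its first two atoms. By (R1), $[Y_2,\one]$ has a recursive atom ordering that begins with two components of $Y_1\cap Y_2$. They have rank $d-1$, so by (R2) they have a common point. This is absurd.
\end{proof}

Theorems \ref{thm_positive}, \ref{thm_rootEL}, \ref{thm_negative} and Proposition \ref{prop_notCL} prove parts (1)--(3) of the Main Theorem.

\section{The homotopy type of posets of layers}\label{sec_sph}

In the shellable case the number of spheres is determined by the Euler characteristic. For toric arrangements this can be read off from known computations \cite{Moci,ACH,LTY}. We iterate Moci's count of points, so as to treat every $a$.

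For a root system $\Psi$ and $a\geq0$, put
\[ \nu_a(\Psi)=\sum_{S}(-1)^{|S|-\rk\Psi}\,[\Z\Psi:\Z S]^a, \]
where $S$ runs over the sets of positive roots that span $\Q\Psi$. This number is multiplicative over irreducible components, and $\nu_0(\Psi)$ is the product of the exponents \cite{OT}.

Let $\Psi$ be irreducible of rank $r$, with Weyl group $W$, index of connection $f$ and highest root $\theta$. Let $n_1,\dots,n_r$ be the coefficients of $\theta$ in the simple roots, and $n_1^\vee,\dots,n_r^\vee$ those of $\theta^\vee$ in the simple coroots. Put $n_0=n_0^\vee=1$. Deleting node $p$ from the extended Dynkin diagram gives a subsystem $\Psi_p$, with Weyl group $W_p$.

\begin{theorem}\label{thm_count}
If $\PC$ is shellable, then $\Delta(\overline\PC)$ is homotopy equivalent to a wedge of
\[ \sum_\Psi(-1)^{d-\rk\Psi}\,[L\cap\Q\Psi:\Z\Psi]^a\,\nu_a(\Psi) \]
spheres of dimension $d-1$, where $\Psi$ runs over the parabolic subsystems, those with $\Psi=\Phi\cap\Q\Psi$. For irreducible $\Psi$ we have
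\begin{equation}\label{eq_rec}
\nu_{a+1}(\Psi)=\frac{|W|}{f}\sum_{p=0}^r\frac{n_p^a\,\nu_a(\Psi_p)}{|W_p|}.
\end{equation}
In particular, the toric and elliptic values are
\[ \nu_1(\Psi)=\frac{|W|}{f},\qquad \nu_2(\Psi)=\frac{|W|}{f^2}\sum_{p=0}^r\frac1{n_p^\vee}. \]
\end{theorem}

\begin{proof}
By Remark \ref{rem_nerve} and (F4), the number of spheres is
\[ \sum_{S\subseteq\Phi^+}(-1)^{d-|S|}[L\cap\Q S:\Z S]^a. \]
Grouping the terms by $\Psi=\Phi\cap\Q S$ gives the first formula.

The index $[\Z\Psi:\Z S]$ counts the points $x\in\Hom(\Z\Psi,\mathbb C^*)$ that are trivial on $S$. Let $\Psi_x$ be the set of roots on which $x$ is trivial. Exchanging the sums gives
\[ \nu_{a+1}(\Psi)=\sum_{x:\ \rk\Psi_x=r}[\Z\Psi:\Z\Psi_x]^a\,\nu_a(\Psi_x). \]
Each $x$ has $f$ preimages in the torus of the weight lattice. By \cite[Theorem 1]{Moci}, these preimages form one $W$-orbit for each node $p$, of size $|W|/|W_p|$ and with subsystem conjugate to $\Psi_p$. Since $[\Z\Psi:\Z\Psi_p]=n_p$, we obtain \eqref{eq_rec}.

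As in \cite{Moci}, the value of $\nu_1$ follows from the identity $\sum_p\nu_0(\Psi_p)/|W_p|=1$ of De Concini and Procesi \cite{DP}. The root and coroot lattices of $\Psi_p$ have indices $n_p$ and $n_p^\vee$ in those of $\Psi$, so $\Psi_p$ has index of connection $fn_pn_p^\vee$. Hence $\nu_1(\Psi_p)=|W_p|/(fn_pn_p^\vee)$, and \eqref{eq_rec} gives the value of $\nu_2$.
\end{proof}

Table \ref{table} is obtained by inserting the numbers of parabolic subsystems of each type \cite[Appendix C]{OT}. For example, the nonempty proper parabolic subsystems of $F_4$ are $24$ of type $A_1$, $72$ of type $A_1^2$, $32$ of type $A_2$, $18$ of type $B_2$, $96$ of type $A_2A_1$, and $12$ each of types $B_3$ and $C_3$. In the elliptic case the number of spheres is therefore
\[ 1-24+(72+32\cdot2+18\cdot6)-(96\cdot2+12\cdot42+12\cdot48)+3840=2789. \]

\end{document}
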